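\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{opq}{Open Question}

\title{The exponents of marginal instability in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, dimension by dimension, the exponents of growth of discrete time linear switching systems with finitely many modes and joint spectral radius one. For real $d\times d$ matrices, $d\ge 2$, they form the set $[0,d-2]\cup\{d-1\}$. The decisive case is $d=3$. There every exponent between zero and one occurs, and a system can be unbounded while growing more slowly than any prescribed sequence that tends to infinity. This answers a question of Protasov and Jungers (2014) in the smallest possible dimension. The proof builds planar systems whose worst switching laws follow an interval exchange and whose extremal norm has a point of prescribed flatness.

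\begin{flushright}
\textbf{AMS 2020} {\em subject classification: 93C30, 15A60, 37E05}
\end{flushright}
\end{abstract}

\section{Introduction}

We study how fast a linear switching system can grow when it lies on the boundary of stability. A finite family $\cA$ of real $d\times d$ matrices defines the system
\begin{equation}\label{sys}
x(n+1)\ =\ A(n)\,x(n)\,,\qquad A(n)\in\cA\,,\quad n\ge 0\,.
\end{equation}
The sequence $A(\cdot)$ is the {\em switching law}, and a solution $x(\cdot)$ is a {\em trajectory}. Let $M_n=M_n(\cA)$ be the largest Euclidean norm of a product of $n$ matrices from $\cA$. The {\em joint spectral radius} $\rho(\cA)=\lim M_n^{1/n}$ gives the exponential order of $M_n$. If $\rho(\cA)=1$, then $1\le M_n\le Cn^{d-1}$, and a finer characteristic is needed.

\begin{defi}
Let $\rho(\cA)=1$. The family $\cA$ is marginally unstable if $M_n$ is unbounded. Its growth exponent is
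$$
\gamma(\cA)\ =\ \limsup_{n\to\infty}\ \frac{\log M_n}{\log n}\,.
$$
\end{defi}

For a single matrix, $\gamma$ is an integer that is read from the Jordan form. It is also an integer for families of integer matrices~\cite{JPB,BCH}. Chitour, Mason and Sigalotti~\cite{CMS} bounded it by the resonance degree of the family. Fractional exponents appeared first for infinite families, in the work of Guglielmi and Zennaro~\cite{GZ}.

Protasov and Jungers~\cite{PJ} gave the first finite example, a pair of $3\times3$ matrices with $\gamma=1/3$. They asked how slow marginal instability can be \cite[Open Question~1]{PJ}. In its weak form the question is whether an unstable family can have $\gamma=0$. In its strong form it is whether $M_n$ can be unbounded and yet stay below an arbitrary sequence that tends to infinity.

Several results have followed. Morris~\cite{M2} showed that for finite families in dimension two the growth is either bounded or linear. He also found pairs of $3\times 3$ matrices for which $M_n$ grows arbitrarily slowly along one subsequence, but almost linearly along another~\cite{M1}. Varney and Morris~\cite{VM} modified the example of~\cite{PJ} to obtain a range of fractional exponents. Recently Colbrook and Stepaniants~\cite{CS} realized every power $n^\gamma$ by a pair of matrices, of size six when $0<\gamma<1$. To our knowledge, the literature contains neither a finite family with unbounded subpolynomial growth nor the set of possible exponents in any fixed dimension $d\ge3$.

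{\bf Outline.} In Section~2 we state the results. Theorem~\ref{th1} says that the exponents in dimension $d\ge2$ are exactly the numbers in $[0,d-2]\cup\{d-1\}$. We reduce it to Theorem~\ref{th2}, which gives all exponents in $(0,1)$, and arbitrarily slow instability, for $3\times3$ matrices. We also show that the mechanism of~\cite{PJ} cannot go below $1/3$ (Proposition~\ref{p1}). Section~3 develops a different mechanism: we construct positive $2\times 2$ matrices whose extremal norm is dictated by a rotation of the circle with three additional marked points. In Section~4 we place these points so that the norm is as flat as we wish at one point, and we convert this flatness into slow growth. Section~5 lists the cases that we leave open.

\section{Possible exponents of growth}

\begin{theorem}\label{th1}
Let $d\ge2$. The growth exponents of finite families of real $d\times d$ matrices with joint spectral radius one form the set
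$$
[\,0,\,d-2\,]\ \cup\ \{d-1\}\,.
$$
Each of these values is attained by a family of at most seven matrices. Moreover, every finite family with $\rho=1$ satisfies either $M_n=O(n^{d-2})$ or $M_n\asymp n^{d-1}$.
\end{theorem}

\begin{theorem}\label{th2}
{\rm a)} For every $\gamma\in(0,1)$ there is a family $\cA$ of at most six real $3\times3$ matrices with $\rho(\cA)=1$ and $\gamma(\cA)=\gamma$. It has a trajectory with $\limsup\frac{\log\|x(n)\|}{\log n}=\gamma$.

{\rm b)} For every nondecreasing sequence $a_n\to\infty$ there is a family $\cA$ of at most six real $3\times 3$ matrices with $\rho(\cA)=1$ that has an unbounded trajectory and satisfies $M_n=o(a_n)$.
\end{theorem}

\begin{remark}
{\em Part b) answers both forms of \cite[Open Question~1]{PJ}. The case $d=2$ of Theorem~\ref{th1} is known~\cite{M2}, and it shows that the dimension in Theorem~\ref{th2} cannot be lowered. Compared with~\cite{CS}, part a) reaches the optimal dimension, but it uses more matrices and controls only the upper limit.}
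\end{remark}

Up to a transposition and a change of basis, the example of~\cite{PJ} consists of matrices of the form
\begin{equation}\label{aff}
\left(\begin{array}{cc}B&c\\0&1\end{array}\right),\qquad B\in\re^{2\times2},\quad c\in\re^2 .
\end{equation}
They act on the plane by the affine maps $y\mapsto By+c$, and one of these maps is an irrational rotation. Our examples also have the form~(\ref{aff}), but they cannot contain such a rotation, for the following reason.

\begin{prop}\label{p1}
Suppose that a finite family consists of matrices~(\ref{aff}) with $\|B\|\le1$, and that one of them is a rotation about the origin by an angle $\beta\notin\pi{\mathbb Q}$. Then either $M_n$ is bounded, or $\limsup n^{-1/3}M_n>0$.
\end{prop}

{\tt Proof.} If every matrix has $c=0$ or $\|B\|<1$, then a large disc is invariant and $M_n$ is bounded. Otherwise take a matrix with $\|B\|=1$ and $c\ne0$. Choose an orthonormal basis $e,e'$ with $\|Be\|=1$ and $\langle Be,c\rangle\ge0$. Then $Be\perp Be'$. For $y=re+se'$ with $r\ge0$ and $|s|\le\|c\|/4$ we get
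$$
\|By+c\|^2\ \ge\ r^2+\|sBe'+c\|^2\ \ge\ r^2+(\|c\|-|s|)^2\ \ge\ \|y\|^2+\|c\|^2/2\,.
$$
Let $q\ge8$ be the denominator of a convergent of $\beta/2\pi$. Fewer than $q$ rotations bring any vector within the angle $4\pi/q$ of $e$. Hence, as long as $\|y\|\le\|c\|q/(16\pi)$, we can increase $\|y\|^2$ by $\|c\|^2/2$ in at most $q$ steps. Starting from $y=0$, we exceed the radius $\|c\|q/(16\pi)$ within $q^3$ steps. There are infinitely many such $q$.
\eop

We now derive Theorem~\ref{th1} from Theorem~\ref{th2}. The next lemma is the real triangular case of the dichotomy in~\cite{M2}; we include a short proof.

\begin{lemma}\label{l1}
Consider a finite family of real upper triangular $2\times2$ matrices with diagonal entries in $[-1,1]$. If its products are unbounded, then one of them equals $\bigl(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\bigr)$ with $b\ne0$.
\end{lemma}

{\tt Proof.} Suppose there is no such product. Consider the semigroup generated by those matrices whose diagonal entries are both $\pm1$. Each of its elements has square $I$, so it generates a finite abelian group. Write an arbitrary product as $G_0X_1G_1\cdots X_sG_s$, where the $G_l$ belong to this group and the $X_l$ are the remaining matrices. Let $q\in(0,1)$ bound all moduli of diagonal entries that are less than one.

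Let $\alpha_l$ count the matrices among $X_1,\dots,X_l$ whose first diagonal entry has modulus less than one. Let $\beta_l$ count those among $X_{l+1},\dots,X_s$ whose second diagonal entry has modulus less than one. The upper right entry of the product is at most $C\sum_l q^{\alpha_l+\beta_l}$ in modulus. The integers $\alpha_l-\beta_l$ strictly increase with $l$, so this sum is at most $\sum_{p\in\z}q^{|p|}$. Thus the products are bounded.
\eop

{\tt Proof of Theorem~\ref{th1}.} {\bf 1) The dichotomy.} Bring the family to block upper triangular form with irreducible diagonal blocks. An irreducible family with $\rho\le1$ has bounded products (\cite{B}, \cite[Theorem~2.1]{J}). If there are $r$ diagonal blocks with bounded products, then $M_n=O(n^{r-1})$, because each nonzero term in the expansion of a product contains at most $r-1$ off-diagonal blocks.

Assume that $M_n\ne O(n^{d-2})$. Then all the blocks are one-dimensional, with entries in $[-1,1]$. For each $i<d$ the $2\times2$ diagonal block in positions $i,i+1$ has unbounded products, since otherwise we could treat it as a single block. By Lemma~\ref{l1} there is a product $W_i$ in which this block is $\bigl(\begin{smallmatrix}1&b_i\\0&1\end{smallmatrix}\bigr)$ with $b_i\ne0$. After squaring, we may assume that all eigenvalues of $W_i$ lie in $[0,1]$.

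Let $P_i$ be the spectral projection of $W_i$ for the eigenvalue $1$, and put $N_i=(W_i-I)P_i$. Since $P_i$ is a polynomial in $W_i$, the matrix $N_i$ is strictly upper triangular and $(N_i)_{i,i+1}=b_i$. Up to an exponentially small error, $W_i^{n}$ equals $\sum_{l<d}\binom nl N_i^{\,l}P_i$. Substitute these sums into the $(1,d)$ entry of $W_1^{n_1}\cdots W_{d-1}^{n_{d-1}}$. We obtain a polynomial in $n_1,\dots,n_{d-1}$ of degree at most $d-1$, in which the coefficient of $n_1\cdots n_{d-1}$ is
$$
(N_1\cdots N_{d-1})_{1d}\ =\ b_1\cdots b_{d-1}\ \ne\ 0\,.
$$
Choose positive integers $e_i$ at which the homogeneous part of degree $d-1$ does not vanish, and put $n_i=e_in$. This gives $M_{Ln}\ge c\,n^{d-1}$ for some fixed $L$ and $c>0$ and all large $n$. By submultiplicativity, $M_n\asymp n^{d-1}$.

{\bf 2) Realization.} Bordering all the matrices with zeros raises the dimension and does not change $M_n$. A Jordan block gives each integer exponent up to $d-1$. It remains to obtain $\gamma+p$ in dimension $3+p$, for $\gamma\in(0,1)$ and $p\ge 1$.

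Take the family and the trajectory from Theorem~\ref{th2}\,a). For some coordinate $h$ we have $|x_h(n)|\ge n^{\gamma-o(1)}$ along a subsequence. Extend every matrix by the identity on $p$ new coordinates $z_1,\dots,z_p$, and add the matrix
$$
J:\ (x,z_1,\dots,z_p)\ \mapsto\ (x,\ z_1+x_h,\ z_2+z_1,\ \dots,\ z_p+z_{p-1})\,.
$$
Along any trajectory $x$ grows at most like $n^{\gamma+o(1)}$, so by summation $z_l$ grows at most like $n^{\gamma+l+o(1)}$, uniformly in the switching law. On the other hand, $J^n$ sends $(x(n),0)$ to a vector with $z_p=\binom np x_h(n)$. Hence the new family has $\rho=1$ and exponent $\gamma+p$.
\eop

\section{An extremal norm built from an interval exchange}

Sturmian sequences, the codings of a rotation by two intervals, are known to occur as the worst switching laws of pairs of $2\times2$ matrices~\cite{BM,JP}. Bochi and Rams~\cite{BR} showed that, under a cone condition, the pasts and futures of optimal planar trajectories satisfy a non-crossing property. Here we go in the opposite direction. We prescribe a monotone relation between pasts and futures, and we integrate it to a norm, in the way that a monotone graph is integrated to a convex function~\cite{R}.

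Let $\alpha=(\sqrt5-1)/2$. We identify the circle $\re/\z$ with $[0,1)$ and put $T\theta=\theta+\alpha$. Fix a set $\cM=\{0,m_1,m_2,m_3\}$ of {\em marked points} such that
\begin{equation}\label{gen}
m\ \ne\ k\alpha \pmod 1\qquad\mbox{for all } m\in\cM,\ k\ge1\,.
\end{equation}
The points $m-\alpha$, $m\in\cM$, cut $[0,1)$ into at most five intervals $I_a$, closed on the left and open on the right. The map $T$ translates each $I_a$ onto a subinterval of $[0,1)$. The left endpoints of the intervals $TI_a$ are $0,\alpha,m_1,m_2,m_3$. We write $a(\theta)=a$ for $\theta\in I_a$. For $0\le\theta<\theta'<1$ put
\begin{align*}
j(\theta,\theta')&=\min\{j\ge0:\ m+j\alpha\in(\theta,\theta']\ \mbox{ for some }m\in\cM\}\,,\\
k(\theta,\theta')&=\min\{k\ge1:\ m-k\alpha\in(\theta,\theta']\ \mbox{ for some }m\in\cM\}\,.
\end{align*}

Set $\eta_a=p/6$ if $I_a$ is the $p$th interval from the left, and $\xi_a=p/6$ if $TI_a$ is the $p$th image from the left. Define
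$$
B_a=\left(\begin{array}{cc}1&\eta_a\\ \xi_a&\xi_a\eta_a+\frac1{12}\end{array}\right),\quad
f_a(\xi)=\xi_a+\frac{\xi}{12(1+\eta_a\xi)}\,,\quad
h_a(\eta)=\eta_a+\frac{\eta}{12(1+\xi_a\eta)}\,.
$$
Then $B_a(1,\xi)^T=(1+\eta_a\xi)\,(1,f_a(\xi))^T$ and $(1,\eta)B_a=(1+\xi_a\eta)\,(1,h_a(\eta))$. In particular,
\begin{equation}\label{id}
(1+\eta_a\xi)\,\bigl(1+f_a(\xi)\,\eta\bigr)\ =\ (1+\xi_a\eta)\,\bigl(1+\xi\,h_a(\eta)\bigr)\,.
\end{equation}
On $[0,1]$ the derivatives of $f_a$ and $h_a$ lie in $[\frac1{48},\frac1{12}]$. Their ranges lie in $[\xi_a,\xi_a+\frac1{12}]$ and $[\eta_a,\eta_a+\frac1{12}]$ respectively. By the contraction principle there are unique functions $\xi,\eta:[0,1)\to[0,1]$ with
\begin{equation}\label{eq}
\xi(T\theta)=f_{a(\theta)}\bigl(\xi(\theta)\bigr)\,,\qquad \eta(\theta)=h_{a(\theta)}\bigl(\eta(T\theta)\bigr)\,.
\end{equation}
Thus $\xi$ records the past itinerary of $\theta$, and $\eta$ records its future itinerary.

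\begin{lemma}\label{l2}
For $\theta<\theta'$, with $j=j(\theta,\theta')$ and $k=k(\theta,\theta')$, we have
$$
48^{-j-1}\le\xi(\theta')-\xi(\theta)\le12^{1-j},\qquad 48^{-k}\le\eta(\theta')-\eta(\theta)\le12^{1-k}.
$$
In particular, $\xi$ and $\eta$ are strictly increasing.
\end{lemma}

{\tt Proof.} During the first $p=k-1$ iterations of $T$, the segment $[\theta,\theta']$ lies in a single $I_a$ at each step and is translated. Then $T^p\theta<T^p\theta'$ belong to different intervals, so $\eta(T^p\theta')-\eta(T^p\theta)\in[\frac1{12},1]$. By~(\ref{eq}), the values $\eta(\theta),\eta(\theta')$ are obtained from these by the same composition of $p$ maps $h_a$. This gives the second estimate. The first follows in the same way from $T^{-1}$, the intervals $TI_a$ and the maps $f_a$. There the number $p$ of common steps is $j$ or $j-1$, because the cut point $\alpha$ is the first iterate of the marked point $0$.
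\eop

We now construct the norm. Put
$$
\ell(s,\eta)=\frac{\eta}{1+s\eta}\,,\qquad G(s)=\sup\bigl(\{\eta(0)\}\cup\{\eta(\theta):\ \xi(\theta)\le s\}\bigr),
$$
$$
N(s)=\exp\int_0^s\ell\bigl(u,G(u)\bigr)\,du\,.
$$
For $s\in[0,1]$ the function $\ell$ is increasing and $1$-Lipschitz in $\eta\in[0,1]$, and it equals $\partial_s\log(1+s\eta)$. The function $G$ is nondecreasing, $G(\xi(\theta))=\eta(\theta)$, and $G=\eta(0)$ on $[0,\xi(0)]$. On $[0,1]$ the function $N$ is Lipschitz and $1\le N\le e$.

Let $\cC=\{y\in\re^2:\ 0\le y_2\le y_1\}$, and call $y_2/y_1$ the {\em slope} of $y\in\cC\setminus\{0\}$. Every $B_a$ maps $\cC$ into itself. Define a gauge on $\cC$, vectors $v_\theta$ and linear functionals $\varphi_\theta$ by
$$
\nu(y)=y_1N(y_2/y_1)\,,\qquad v_\theta=\frac{(1,\xi(\theta))^T}{N(\xi(\theta))}\,,\qquad
\varphi_\theta(y)=\frac{N(\xi(\theta))}{1+\xi(\theta)\eta(\theta)}\,\bigl(y_1+\eta(\theta)y_2\bigr)\,.
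$$
Then $\nu(v_\theta)=\varphi_\theta(v_\theta)=1$. For $y\in\cC$ of slope $s$ we have
\begin{equation}\label{supp}
\log\frac{\nu(y)}{\varphi_\theta(y)}\ =\ \int_{\xi(\theta)}^{s}\Bigl[\ell\bigl(u,G(u)\bigr)-\ell\bigl(u,\eta(\theta)\bigr)\Bigr]\,du\ \ge\ 0\,.
\end{equation}
On $\cC$ the quantities $\nu(y)$, $\varphi_\theta(y)$, $y_1$ and $\|y\|$ are all comparable, with absolute constants.

\begin{prop}\label{p2}
There are numbers $t_a>0$ such that the matrices $A_a=t_aB_a$ satisfy
\begin{equation}\label{inv}
\nu(A_ay)\le\nu(y)\quad(y\in\cC)\,,\qquad A_{a(\theta)}v_\theta=v_{T\theta}\,,\qquad \varphi_{T\theta}A_{a(\theta)}=\varphi_\theta\,.
\end{equation}
Moreover, there is $L>0$ such that, uniformly in $\theta<\theta'$,
\begin{equation}\label{asy}
\xi(\theta')-\xi(\theta)=e^{-(L+o(1))\,j(\theta,\theta')},\qquad \eta(\theta')-\eta(\theta)=e^{-(L+o(1))\,k(\theta,\theta')}
\end{equation}
as $j(\theta,\theta')\to\infty$ and as $k(\theta,\theta')\to\infty$, respectively.
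\end{prop}

{\tt Proof.} {\bf 1) Choice of $t_a$.} For $y$ of slope $s$ the ratio $\nu(B_ay)/\nu(y)$ equals
$$
D_a(s)\ =\ (1+\eta_as)\,N(f_a(s))/N(s)\,.
$$
This function is Lipschitz. Take the logarithmic derivative of~(\ref{id}) in $\xi$, and then substitute $\xi=s$ and $\eta=G(f_a(s))$. For almost every $s$ this gives
$$
(\log D_a)'(s)\ =\ \ell\bigl(s,G_a(s)\bigr)-\ell\bigl(s,G(s)\bigr)\,,\qquad\mbox{where}\quad G_a=h_a\circ G\circ f_a\,.
$$
So the derivative has the sign of $G_a-G$. Let $b$ be the left endpoint of $I_a$.

Suppose first that $s\ge\xi(b)$. The set of $\theta'$ with $\xi(\theta')\le f_a(s)$ contains $Tb$, and it contains no point to the right of $TI_a$. By~(\ref{eq}) and monotonicity,
$$
G_a(s)\ =\ \sup\{\eta(\theta):\ \theta\in I_a,\ \xi(\theta)\le s\}\ \le\ G(s)\,.
$$
Equality holds whenever $s\le\xi(\theta)$ for some $\theta\in I_a$.

Suppose now that $s<\xi(b)$. If $b>0$, then $G(s)$ involves only intervals to the left of $I_a$, so $G(s)<\eta_a\le G_a(s)$. If $b=0$, then $Tb=\alpha$, and $\xi(\theta')<f_a(s)$ for all $\theta'<\alpha$. By~(\ref{gen}) we have $k(\theta',\alpha)\to\infty$ as $\theta'\uparrow\alpha$. Hence $\eta$ is left continuous at $\alpha$ by Lemma~\ref{l2}, and $G(f_a(s))\ge\eta(\alpha)$. Therefore $G_a(s)\ge h_a(\eta(\alpha))=\eta(0)=G(s)$.

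Thus $D_a$ is nondecreasing on $[0,\xi(b)]$ and nonincreasing on $[\xi(b),1]$, and it attains its maximum at every point $\xi(\theta)$ with $\theta\in I_a$. Put $t_a=1/\max D_a$. The first two relations in~(\ref{inv}) follow. By~(\ref{eq}) the functionals $\varphi_{T\theta}A_{a(\theta)}$ and $\varphi_\theta$ are proportional. Both equal $1$ at $v_\theta$, so they coincide.

{\bf 2) Asymptotics.} Let $W=A_{a(T^{p-1}\theta)}\cdots A_{a(\theta)}$. Since $\varphi_{T^p\theta}W=\varphi_\theta$, we have $(Wy)_1\asymp y_1$ on $\cC$, uniformly in $\theta$ and $p$. The corresponding compositions of the maps $f_a$ and of the maps $h_a$ have the derivatives
$$
\frac{\det W}{\bigl(W(1,\xi)^T\bigr)_1^{\,2}}\qquad\mbox{and}\qquad\frac{\det W}{\bigl((1,\eta)\,W(1,0)^T\bigr)^2}\,.
$$
Both are therefore comparable to $\det W$ on $[0,1]$. By uniform equidistribution of the orbits of $T$, we have $\frac1p\log\det W\to-L$ uniformly in $\theta$, where $L=-\sum_a|I_a|\log\det A_a$. The derivatives are at most $12^{-p}$, so $L>0$. Inserting this into the proof of Lemma~\ref{l2} gives~(\ref{asy}).
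\eop

\section{Slow growth in dimension three}

On the curve $\nu=1$, a jump of $\xi$ produces an edge and a jump of $\eta$ produces a corner. So edges correspond to the forward orbits of the marked points, and corners to their backward orbits. The curve is very flat at $v_0$ if every nearby corner is separated from $v_0$ by an edge that is long compared with the angle of that corner. In the next lemma the orbits of $m_1$ and $m_2$ supply such edges alternately, and the orbit of $m_3$ supplies corners of a prescribed size.

\begin{lemma}\label{l3}
Let $\Phi:\n\to\n$ be nondecreasing and unbounded. There are marked points satisfying~(\ref{gen}), integers $j_i,k_i\to\infty$, and points $u_1>\theta_1>u_2>\theta_2>\cdots$ of $(0,1)$ tending to $0$, such that for all $i\ge1$
$$
j(0,u_{i+1})=j(0,\theta_i)=j_{i+1}\,,\qquad k(0,\theta_i)=k(0,u_i)=k_i\,,\qquad k_i\ge\Phi(j_{i+1})\,,
$$
and $k_i/\Phi(j_{i+1})\to1$.
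\end{lemma}

{\tt Proof.} Start with $j_1=1$, $j_2=2$, $k_1=\Phi(2)$, $e_0=1/10$ and $J_0=\re/\z$. Suppose that $j_i<j_{i+1}$ and $k_i$ are known, and that $k_i\alpha$ is an interior point of the closed arc $J_{i-1}$. Choose $0<e_i\le e_{i-1}/10$ so small that the arc $J_i=k_i\alpha+[e_i/3,\,2e_i/3]$ lies in $J_{i-1}$ and
\begin{equation}\label{far}
\dist(l\alpha,\z)\ >\ 3e_i\qquad\mbox{for }\ 0<|l|\le k_i+j_{i+1}\,.
\end{equation}
There is $N_i$ such that any $N_i$ consecutive integers include a $k$ with $k\alpha$ in the interior of $J_i$. Choose $n_i>j_{i+1}$ such that the fractional part $\varepsilon_i$ of $-n_i\alpha$ lies in $(e_i,2e_i)$ and $\Phi(n_i)\ge iN_i$. Put $j_{i+2}=j_i+n_i$. Finally, choose $k_{i+1}\in[\Phi(j_{i+2}),\Phi(j_{i+2})+N_i)$ with $k_{i+1}\alpha$ in the interior of $J_i$. This completes the inductive step, and the claims involving $\Phi$ are clear.

Define $u_i=\varepsilon_i+\varepsilon_{i+2}+\varepsilon_{i+4}+\cdots\in(e_i,3e_i)$, and put
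$$
m_1=u_1-j_1\alpha\,,\qquad m_2=u_2-j_2\alpha\,,\qquad \{m_3\}=\textstyle\bigcap_iJ_i\,,\qquad\theta_i=m_3-k_i\alpha\,.
$$
Then $\theta_i\in[e_i/3,2e_i/3]$, so $u_{i+1}<\theta_i<u_i$. Since $u_{i+2}=u_i+n_i\alpha$ modulo $1$, we have $u_i=m_1+j_i\alpha$ for odd $i$, and $u_i=m_2+j_i\alpha$ for even $i$. Consequently, for every $i$,
$$
\cM\ =\ \{\,0,\ \ u_i-j_i\alpha,\ \ u_{i+1}-j_{i+1}\alpha,\ \ \theta_i+k_i\alpha\,\}\,.
$$
Every point $m-k\alpha$ with $1\le k<k_i$, and every point $m+j\alpha$ with $0\le j<j_{i+1}$ other than $0$ and $u_i$, therefore has the form $x+l\alpha$ with $x\in[0,3e_i]$ and $0<|l|\le k_i+j_{i+1}$. By~(\ref{far}), no such point lies in $[0,3e_i]$.

Thus $[0,u_i]$ contains no point $m-k\alpha$ with $1\le k<k_i$. As $k_i\to\infty$, this proves~(\ref{gen}). Likewise, $(0,\theta_i]$ contains no point $m+j\alpha$ with $0\le j<j_{i+1}$. The points $\theta_i$ and $u_{i+1}$ themselves show that the values $k_i$ and $j_{i+1}$ are attained.
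\eop

{\tt Proof of Theorem~\ref{th2}.} Take the marked points from Lemma~\ref{l3}, for a function $\Phi$ that is specified in step~3, and the matrices $A_a$ from Proposition~\ref{p2}. By the Borel--Cantelli lemma there are $\theta_*\in[0,1)$ and $c_*>0$ with
\begin{equation}\label{dio}
\dist(\theta_*-m-l\alpha,\ \z)\ \ge\ \frac{c_*}{1+l^2}\qquad\mbox{for all } m\in\cM,\ l\in\z\,.
\end{equation}
Put $v=v_0$, $\psi=\varphi_{\theta_*}$ and $c=(-\eta(0),1)^T$, so that $\varphi_0(v)=1$ and $\varphi_0(c)=0$. The family $\cA$ consists of the matrices
$$
\widehat A_a=\left(\begin{array}{cc}A_a&0\\0&1\end{array}\right)\qquad\mbox{and}\qquad
\widehat E=\left(\begin{array}{cc}v\psi&c\\0&1\end{array}\right).
$$
By~(\ref{supp}) and~(\ref{inv}), the matrices $A_a$ and $v\psi$ preserve $\cC$ and do not increase $\nu$. Since $\cC$ spans the plane, their products are uniformly bounded. Hence $\rho(\cA)=1$, and all the growth comes from the trajectories that start at $(0,0,1)^T$.

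Such a trajectory has the form $(y,1)$, and immediately after each application of $\widehat E$ we have $y=rv+c$ for some real $r$. The first value of $r$ is $0$. If $W$ is the product of the matrices $A_a$ used between two consecutive applications of $\widehat E$, then the next value is
\begin{equation}\label{rec}
r'\ =\ \psi W(rv+c)\,.
\end{equation}
In between, $\|y\|\le C(|r|+1)$. Below, all constants may depend on the family.

\smallskip
{\bf 1) Upper bound.} Put $\omega(s)=G(\xi(0)+s)-\eta(0)$ for $s\ge0$; this function is nondecreasing. We claim that for all sufficiently small $s>0$ and all $n$,
\begin{equation}\label{up}
M_n\ \le\ C\,\bigl(s^{-1}+n\,\omega(s)\bigr)\,.
\end{equation}
The vector $v$ is interior to $\cC$, and $\det(v,c)>0$. So for small $|t|$ the vector $v+tc$ lies in $\cC$, and its slope differs from $\xi(0)$ by at most $C_1|t|$, with the sign of $t$. Apply~(\ref{supp}) with $\theta=0$, and note that $\varphi_0(v+tc)=1$. For small $t\le0$ we get $\nu(v+tc)=1$, and for small $t>0$ we get $\nu(v+tc)\le1+C_2\,t\,\omega(C_1t)$.

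Now let $|r|\ge C_1/s$. Since $0\le\psi W\le\nu$ on $\cC$, formula~(\ref{rec}) gives
$$
|r'|\ \le\ |r|\,\nu(v+c/r)\ \le\ |r|+C_2\,\omega(s)\,.
$$
If instead $|r|<C_1/s$, then $|r'|\le C_3/s$. After at most $n$ steps we therefore have $|r|\le C_3/s+C_2\,n\,\omega(s)$, which proves~(\ref{up}).

To estimate $\omega$, note that the numbers $\hat s_i=\xi(u_i)-\xi(0)$ decrease to zero, by Lemmas~\ref{l2} and~\ref{l3}. Each small $s>0$ lies in some interval $[\hat s_{i+1},\hat s_i)$, and then
\begin{equation}\label{om}
s\ \ge\ \xi(u_{i+1})-\xi(0)\,,\qquad \omega(s)\ \le\ \eta(u_i)-\eta(0)\,.
\end{equation}
Here $j(0,u_{i+1})=j_{i+1}$ and $k(0,u_i)=k_i$.

\smallskip
{\bf 2) Lower bound.} Put
$$
s_i=\xi(\theta_i)-\xi(0)\,,\qquad\sigma_i=\eta(\theta_i)-\eta(0)\,,\qquad\delta_i=s_i\sigma_i\,.
$$
All three sequences are positive and tend to zero. From the definition of $\varphi_{\theta_i}$, and from~(\ref{supp}) with $y=v$, we obtain
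$$
\varphi_{\theta_i}(c)\ \ge\ \sigma_i/2\,,\qquad \varphi_{\theta_i}(v)\ \ge\ e^{-\delta_i}\ \ge\ 1-\delta_i\,.
$$

We approximate $\varphi_{\theta_i}$ by a functional $\psi W$ with a short product $W$. Let $K=\lceil\log(1/\delta_i)\rceil$, so that $12^{-K}\le\delta_i^2$. The partial quotients of $\alpha$ are bounded, so every orbit of $T$ enters any arc of length $\lambda$ within $O(1/\lambda)$ steps. By~(\ref{dio}) there is $p=O(K^2)$ such that $T^p\theta_i$ and $\theta_*$ are joined by a closed arc containing no point $m+l\alpha$ with $|l|\le K+1$. In particular, this arc does not contain $0$.

By Lemma~\ref{l2}, the values of $\xi$ at these two points differ by at most $\delta_i^2$, and so do the values of $\eta$. The functional $\varphi_\theta$ is a Lipschitz function of $(\xi(\theta),\eta(\theta))$, so $\psi=\varphi_{T^p\theta_i}+O(\delta_i^2)$. Let $W=A_{a(T^{p-1}\theta_i)}\cdots A_{a(\theta_i)}$. By~(\ref{inv}) and the boundedness of products,
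$$
\psi W\ =\ \varphi_{\theta_i}+O(\delta_i^2)\,.
$$
For large $i$ and every $r\ge0$, formula~(\ref{rec}) with this $W$ thus gives
$$
r'\ \ge\ (1-2\delta_i)\,r+\sigma_i/3\,.
$$
Repeat this cycle $\lceil1/\delta_i\rceil$ times. From any $r\ge0$ we reach
\begin{equation}\label{low}
r\ \ge\ \frac{1-e^{-2}}{6s_i}\ \ge\ \frac1{7s_i}\qquad\mbox{within}\qquad O\bigl(\delta_i^{-1}\log^2\delta_i^{-1}\bigr)\ \mbox{ steps.}
\end{equation}
Concatenate these switching laws along a sufficiently sparse sequence of indices $i$. We obtain a single trajectory that satisfies~(\ref{low}), with time counted from the start, for infinitely many $i$. In particular, this trajectory is unbounded.

\smallskip
{\bf 3) Choice of $\Phi$.} For part a), let $\kappa=\gamma^{-1}-1>0$ and $\Phi(j)=\lceil\kappa j\rceil$. Then $k_i/j_{i+1}\to\kappa$. By~(\ref{om}) and~(\ref{asy}), we have $\omega(s)\le s^{\kappa+o(1)}$ as $s\to0$. Taking $s=n^{-\gamma}$ in~(\ref{up}) gives $M_n\le n^{\gamma+o(1)}$. Also by~(\ref{asy}), we have $\sigma_i=s_i^{\kappa+o(1)}$, so $\delta_i=s_i^{1/\gamma+o(1)}$. By~(\ref{low}), the trajectory of step~2 satisfies $\|x(n)\|\ge n^{\gamma-o(1)}$ along a subsequence. This proves a).

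For part b), we may assume that $a_n\ge1$. Put $b_n=\sqrt{a_n}$ and
$$
\Phi(j)\ =\ j+\#\{n\ge1:\ b_n\le48^{\,j+1}\}\,.
$$
For large $n$ take $s=1/b_n$, and let $i$ be as in~(\ref{om}). By Lemma~\ref{l2}, we have $b_n\le48^{\,j_{i+1}+1}$. Since $b_n$ is nondecreasing, this implies $n\le\Phi(j_{i+1})\le k_i$. By Lemma~\ref{l2} again, $n\,\omega(s)\le k_i\,12^{1-k_i}\le1$. So~(\ref{up}) gives $M_n\le C(b_n+1)=o(a_n)$, while the trajectory of step~2 is unbounded.
\eop

\section{Open problems}

Theorem~\ref{th1} describes the upper limit of $\log M_n/\log n$. Our examples reach it along a very sparse sequence of times, and we have not shown that it can be made a limit.

\begin{opq}
For which $\gamma\in(0,1)$ is there a finite family of $3\times3$ matrices with $M_n\asymp n^{\gamma}$? Is some $\gamma<1/3$ possible?
\end{opq}

The construction uses up to six matrices, and their entries come from a limiting process. Proposition~\ref{p1} suggests that the threshold $1/3$ may survive in smaller classes.

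\begin{opq}
Does every marginally unstable pair of $3\times3$ matrices satisfy $\gamma\ge1/3$? Does this hold for finite families of rational $3\times3$ matrices?
\end{opq}

Finally, the vector $c$ has entries of both signs, and the argument relies on the discreteness of time. It therefore does not apply to the two further classes of systems considered in~\cite{PJ}.

\begin{opq}
What is the set of growth exponents in each dimension for nonnegative matrices, and for continuous time systems with finitely many modes?
\end{opq}

\end{document}
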